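# Optimal quantum Zeno dynamics with finite resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Zeno dynamics (QZD) is defined by a limit of infinitely frequent or infinitely strong interventions. Here we determine the best accuracy that finite interventions can achieve. Let an unknown Hamiltonian act for a time $T$, with diagonal blocks bounded by $h$ and a coupling out of the protected subspace bounded by $g$. With $N$ arbitrary interventions, including measurements, ancillas and feedback, the least worst-case infidelity is asymptotically $(hg^2T^3/6N^2)^2$. With a continuous coupling of strength $K$ that leaves the protected levels untouched, it is $(hg^2T/K^2)^2$. We construct protocols attaining both values. In the pulsed one, the leakage falls faster than any exponential in $N$. The lower bounds also give a negative answer to the open question of whether shaped continuous fields can produce higher-order Zeno convergence.

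---

Repeatedly asking whether a system lies in a subspace keeps it there [1], while the motion inside the subspace continues under the projected Hamiltonian [2]. Projective measurements, unitary kicks and strong coupling all produce this limit [3]. Schäfer *et al.* [4] observed it in a five-level rubidium condensate, where four different protocols confined the atoms to a coherent two-level system. Their measurement rates and couplings were finite, so the protection was imperfect.

Later work has quantified this imperfection for particular protocols. Periodic kicks and constant couplings have errors $O(1/N)$ and $O(1/K)$ [5], and the $1/K$ law is tight for a static energy penalty [6]. Unequally spaced reflections suppress leakage to high order [7–9], but they still distort the motion inside the subspace. For that motion, the best known rate without time reversal or extra evolution time is $O(1/N^2)$ [10]. The same rate appears in Zeno-protected metrology [11]. Higher orders have been obtained by classically combining several runs [12] or by using negative time steps [10]. For product formulas, negative steps are unavoidable beyond second order [13–15], but that theorem does not cover ancillas, measurements or feedback. Dizaji *et al.* [10] left open whether continuous fields can reach higher orders.

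Here, we optimize over all pulsed protocols, and over all continuous couplings that leave the protected levels untouched. In each case we obtain the optimal rate and its exact constant, and we construct a protocol that attains them. The results are analytical and are proved in Methods.

## Results

**Setting.** We set $\hbar=1$. Let $P$ project onto the protected subspace of a finite-dimensional system, and let $Q$ project onto the other system levels. Write

$$A=PHP,\qquad B=QHQ,\qquad W=QHP .$$

The Hamiltonian $H$ acts throughout $[0,T]$. It is known only to belong to the class $\mathcal H$ defined by $\|A\|,\|B\|\le h$ and $\|W\|\le g$, with $h,g>0$. A protocol may use ancillas, as well as auxiliary levels on which $H$ vanishes. We consider two kinds of protocol.

A *pulsed protocol* makes at most $N$ instantaneous interventions in $(0,T)$. Each is an arbitrary quantum instrument, with finitely many outcomes, on all levels and ancillas. Its form and timing may depend on earlier outcomes. Operations at $t=0$ and $t=T$ are free.

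A *continuous protocol* adds a piecewise continuous Hamiltonian $C(t)$ with $C(t)P=0$ and $\|QC(t)\|\le K$. The Raman coupling of Ref. [4] has this form. Couplings of the auxiliary levels to an environment may have any strength.

An input $\psi=P\psi$ should become $\psi_T=e^{-iAT}\psi$. If the actual output is $\rho$, we define the error by

$$\varepsilon(H)^2=\max_\psi\big(1-\langle\psi_T|\rho|\psi_T\rangle\big).$$

Let $\varepsilon_N$ and $\varepsilon_K$ be the infima of $\sup_{H\in\mathcal H}\varepsilon(H)$ over pulsed and continuous protocols, respectively.

**Optimal errors.** If $P$ and $Q$ both have rank at least two, then

$$\boxed{\ \lim_{N\to\infty}N^2\varepsilon_N=\frac{hg^2T^3}{6},\qquad \lim_{K\to\infty}K^2\varepsilon_K=hg^2T\ }\tag{1}$$

The pulsed lower bound is explicit at every $N$. Put $n=N+1$ and

$$\Phi=gT-n\,\operatorname{arsinh}(gT/n),\qquad \beta=\arctan(h/g).\tag{2}$$

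Any pulsed protocol with worst-case error $\sin\alpha$, and worst-case trace distance $d$ from the target, obeys

$$\tan\alpha\ge\tanh\Phi\,\tan(\beta-\alpha),\qquad d\ge\tfrac12\big(1-e^{-2\Phi}\big)\tan\frac\beta2 .\tag{3}$$

Since $\Phi\simeq g^3T^3/6N^2$, the trace distance cannot fall faster than $1/N^2$ either, even with randomization.

**Optimal kicks.** Let $S_m$ be the Taylor polynomial of $\arcsin$ of degree $2m+1$. We apply the reflection $P-Q$ at the times

$$t_j=\frac T2\left[1-\frac{S_m(\cos(j\pi/n))}{S_m(1)}\right],\qquad j=1,\dots,N.\tag{4}$$

For $m=0$ these are Uhrig's times [8]. The same polynomials were used by Hale and Trefethen to spread out quadrature nodes [16]. For fixed $m$,

$$\sup_{\mathcal H}\varepsilon=\kappa_m\frac{hg^2T^3}{6N^2}+O(N^{-3}),\qquad 1\le\kappa_m\le\left(\frac{\pi}{2S_m(1)}\right)^2,\tag{5}$$

and the final population outside $P$ satisfies

$$\sqrt{p_{\rm leak}}\le\sum_{k\ge n/(2m+1)}\frac{[(g+h)T]^k}{k!}.\tag{6}$$

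Uhrig's sequence has $\kappa_0=\pi^2/6$, so its infidelity is about $2.7$ times the optimum. As $m$ grows, $S_m(1)\to\pi/2$ and $\kappa_m\to1$. Letting $m$ grow sufficiently slowly with $N$ therefore attains Eq. (1), while Eq. (6) stays below every exponential $e^{-cN}$ for large $N$. Ancillas and feedback bring no asymptotic advantage.

**Optimal continuous coupling.** We couple each level of $Q$ resonantly to an auxiliary partner, with a common amplitude $k(t)$. We keep $k=K$ except during an opening and a closing stage of duration $O(1/K)$. In these stages $k$ switches among $0$ and $\pm K$ according to a fixed pattern, independent of $H$ (see Methods). Then

$$\sup_{\mathcal H}\varepsilon\le\frac{hg^2T}{K^2}+O(K^{-3}),\qquad p_{\rm leak}=O(K^{-6}).\tag{7}$$

For comparison, a static penalty of size $K$ has a leakage probability of order $K^{-2}$ [6].

**The five-level system.** The obstruction persists when only one parameter is unknown. Fix any $H$ and two orthonormal eigenvectors $|\pm\rangle$ of $A$ in the protected subspace. Set $g_\pm=\|W|\pm\rangle\|$ and $\bar g^2=(g_+^2+g_-^2)/2$. Consider the family

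$$H+\theta\big(|+\rangle\langle+|-|-\rangle\langle-|\big),\qquad|\theta|\le a.\tag{8}$$

Even if the protocol knows $H$, its worst error on this family is at least

$$(1-o(1))\frac{a\bar g^2T^3}{12N^2}\quad\text{(pulsed)},\qquad(1-o(1))\frac{a\bar g^2T}{K^2}\quad\text{(continuous)}.\tag{9}$$

Here $o(1)$ is uniform over protocols, and $Q$ may have rank one.

In Ref. [4], $H=2\Omega F_x$ acts on a spin $F=2$, and the qubit consists of $|{\uparrow}\rangle=|2,2\rangle$ and $|{\downarrow}\rangle=|2,1\rangle$. Taking $|\pm\rangle=(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$ makes $\theta$ an unknown change of the qubit's Rabi coupling, and gives $\bar g^2=3\Omega^2/4$. The two bounds become $a\Omega^2T^3/16N^2$ and $3a\Omega^2T/4K^2$.

With $P$ the qubit projector, this Hamiltonian lies in the class with $g=\sqrt{3/2}\,\Omega$ and $h=\sqrt{5/2}\,\Omega$. Take the experimental values $\Omega=2\pi\times15$ kHz and $T=100\ \mu$s, with one intervention per $2.2\ \mu$s ($N=45$). Equations (2) and (3) give $\Phi\approx0.118$ and a worst-case infidelity over the class above $1.3\%$, for every pulsed protocol.

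The upper bounds hold for all ranks, so they also apply with $Q=|2,0\rangle\langle2,0|$. The reflection is then an ideal $2\pi$ Raman pulse, and Eq. (7) requires only switching the Raman coupling and reversing its sign. With this choice, transfer to $m_F=-1,-2$ counts towards $\varepsilon$ but not towards $p_{\rm leak}$. To obtain Eq. (6) for the qubit alone, one reflects all three other levels.

## Discussion

The origin of Eq. (1) can be seen in the time spent outside the subspace. Between kicks separated by $\tau$, a state coupled with strength $g$ has an average outside population of at least about $g^2\tau^2/12$. Under continuous coupling the corresponding value is $g^2/K^2$. This population can be brought back almost perfectly. While it is away, however, it misses the unknown evolution that it should have undergone, and no control can recover the lost time.

This settles the question raised in Ref. [10] for fields $\phi(t)P$. Up to a global phase, such a field is a continuous protocol with $K=\max|\phi|$. Compressing a bounded waveform to period $T/N$, at fixed pulse areas, gives $K\propto N$. By Eq. (9), no waveform can then converge faster than $1/N^2$ for all Hamiltonians.

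The results concern protection in real time. If $H$ can be reversed [10], or allowed to act for longer than the target duration [17], faster convergence is possible. Our constructions assume ideal controls and do not address the technical dephasing seen in Ref. [4]. We have not minimized the length of the opening stage, which will matter at moderate $K$.

## Methods

**An inequality from analyticity.** The argument is analogous to bandwidth bounds for passive media [18]. Let $H_\theta=H+\theta Z$, where $Z$ is Hermitian, commutes with $P$, has norm one and satisfies $Z|\pm\rangle=\pm|\pm\rangle$. Let $A|\pm\rangle=\lambda_\pm|\pm\rangle$. For the channel $\mathcal E_\theta$ produced by a protocol, define

$$c(\theta)=e^{i(\lambda_+-\lambda_-+2\theta)T}\,\langle+|\,\mathcal E_\theta(|+\rangle\langle-|)\,|-\rangle .$$

Perfect QZD gives $c=1$. Averaged over $\varphi$, the fidelity for the inputs $(|+\rangle+e^{i\varphi}|-\rangle)/\sqrt2$ is at most $(1+\operatorname{Re}c)/2$. An error at most $\sin\alpha$ on $[-a,a]$ thus implies $\operatorname{Re}c\ge\cos2\alpha$ there. Averaging the output coherence with weight $e^{i\varphi}$ likewise gives $|1-c|\le2d$.

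We show below that $c$ is entire, that $|c|\le1$ for $\operatorname{Im}\theta\ge0$, and that

$$|c(i\gamma)|\le e^{-2\Phi}\tag{10}$$

for suitable $\gamma,\Phi>0$. We first prove that these facts imply Eq. (3) with $\beta=\arctan(a/\gamma)$.

By the maximum principle, $|c|<1$ in the open upper half-plane. Hence $F=(1-c)/(1+c)$ has positive real part there. Let $s=\tan\alpha$, and let $\vartheta\in(0,\pi)$ be the angle that the segment $[-is,is]$ subtends at $F$. Then $\vartheta=\arg(F+is)-\arg(F-is)$ is harmonic in $\theta$, and

$$\cot\vartheta=\frac{|F|^2-s^2}{2s\operatorname{Re}F}=\frac{(1-s^2)(1+|c|^2)-2(1+s^2)\operatorname{Re}c}{2s(1-|c|^2)} .$$

Wherever $\operatorname{Re}c\ge\cos2\alpha=(1-s^2)/(1+s^2)$, this gives $\vartheta\ge\pi-2\alpha$. After an arbitrarily small increase of $\alpha$, that condition holds in a neighbourhood of $[-a,a]$. The interval has Poisson weight $2\beta/\pi$ at $i\gamma$, so

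$$\vartheta(i\gamma)\ge(\pi-2\alpha)\,2\beta/\pi\ge2(\beta-\alpha).$$

On the other hand, $\vartheta\le2\arctan(s/\operatorname{Re}F)$, and at $i\gamma$ we have $\operatorname{Re}F\ge(1-|c|)/(1+|c|)\ge\tanh\Phi$. This proves the first inequality in Eq. (3).

For the second, take $F=1-c$ and $s$ just above $2d$. Then $\vartheta\ge\pi/2$ near the interval, so $\vartheta(i\gamma)\ge\beta$. Since $\operatorname{Re}F(i\gamma)\ge1-e^{-2\Phi}$, the claim follows in the same way.

As $\Phi\to0$, the first inequality yields

$$\sup_{|\theta|\le a}\varepsilon(H_\theta)\ge(1-o(1))\,a\Phi/\gamma .\tag{11}$$

**Lower bounds for pulsed protocols.** Including its share of the factor $e^{2i\theta T}$, a free interval of length $t$ maps an operator $O$ to $L_+OL_-$, where

$$L_\pm(t)=\exp[\mp itH+i\theta t(1\mp Z)].$$

These operators are entire in $\theta$. They are contractions for $\operatorname{Im}\theta\ge0$, because $1\mp Z\ge0$. Any instrument $\{\mathcal I_x\}$ satisfies $\sum_x\|\mathcal I_x(O)\|_1\le\|O\|_1$, by its Stinespring dilation. Induction over the tree of outcomes gives

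$$|c(\theta)|\le\max_{\tau_j\ge0,\ \tau_1+\dots+\tau_n=T}\ \prod_{j}\|L_+(\tau_j)\|\,\|L_-(\tau_j)\|.\tag{12}$$

Choose orthonormal states $|\pm'\rangle$ in the range of $Q$, and set

$$H=g\sum_\pm\big(|\pm\rangle\langle\pm'|+{\rm h.c.}\big),\qquad Z=\sum_\pm\pm\big(|\pm\rangle\langle\pm|-|\pm'\rangle\langle\pm'|\big).\tag{13}$$

Then $H_\theta\in\mathcal H$ for $|\theta|\le h$. At $\theta=ig$, each two-level block of $L_\pm$ equals $e^{-gt}(1+gtJ)$. Here $J$ is one of the four matrices $\pm\sigma_z\pm i\sigma_x$, which satisfy $J^2=0$ and $\|J\|=2$. On all other levels $L_\pm=e^{-gt}$. Therefore

$$\|L_\pm(t)\|=e^{-gt}\big(gt+\sqrt{1+g^2t^2}\big)=e^{-(gt-\operatorname{arsinh}gt)} .$$

The function $gt-\operatorname{arsinh}gt$ is convex for $t\ge0$, so Eq. (12) gives Eq. (10) with $\gamma=g$ and $\Phi$ as in Eq. (2). This proves Eq. (3) and the pulsed lower bound in Eq. (1).

For the family (8), fix any $\gamma>0$ and set $\theta=i\gamma$. We need a short-time estimate known from hypocoercivity theory [19], which we rederive. The operator $D=1-Z$ vanishes on $|+\rangle$ and is at least one on its complement. For a unit vector $\psi$,

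$$1-\|L_+(t)\psi\|^2=2\gamma\int_0^t\|D^{1/2}L_+(s)\psi\|^2ds .$$

Put $\xi=D^{1/2}\psi$, and choose the phase so that $\psi=|+\rangle+O(\|\xi\|)$. Then

$$D^{1/2}L_+(s)\psi=\xi-isW|+\rangle+O(s\|\xi\|+s^2).$$

By least squares, $\int_0^t\|\xi-isW|+\rangle\|^2ds$ is at least $g_+^2t^3/12$, and also at least $t\|\xi\|^2/4$. For $g_+>0$ the remainder therefore has relative size $O(t)$ in $L^2(0,t)$. For $g_+=0$ we need only $\|L_+\|\le1$. The same argument applies to $L_-^\dagger$, so

$$-\ln\big(\|L_+(t)\|\,\|L_-(t)\|\big)\ge(1-O(t))\,\gamma\bar g^2t^3/6 .$$

The left side is nondecreasing in $t$. Assume $\bar g>0$, since Eq. (9) is otherwise trivial. If some $\tau_j$ exceeds a small fixed $t_0$, the product in Eq. (12) is bounded away from one. Otherwise we use $\sum_j\tau_j^3\ge T^3/n^2$. As $t_0$ is arbitrary, Eq. (10) holds with $\Phi=(1-o(1))\gamma\bar g^2T^3/12N^2$. Equation (11) gives the pulsed part of Eq. (9).

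**Lower bounds for continuous protocols.** We use the family (8) and purify the ancilla state to $\chi$. Let $u_\pm(0)=|\pm\rangle\otimes\chi$ evolve by

$$\dot u_+=-i(H+C)u_++i\theta(1-Z)u_+,\qquad \dot u_-=-i(H+C)u_--i\bar\theta(1+Z)u_- .$$

Up to a constant phase, $c(\theta)=\langle u_-(T)|\,(|-\rangle\langle+|\otimes1)\,|u_+(T)\rangle$. This function is entire, and $|c|\le\|u_+(T)\|\,\|u_-(T)\|\le1$ for $\operatorname{Im}\theta\ge0$.

Set $\theta=i\gamma$, and let $x(t)$ be the norm of the part of $u_+$ orthogonal to $|+\rangle$. Then

$$2\gamma\int_0^tx^2\le1-\|u_+(t)\|^2\le4\gamma\int_0^tx^2 .\tag{14}$$

We claim that $\int_0^Tx^2\ge(1-o(1))g_+^2T/K^2$. It suffices to treat $g_+>0$ and protocols with $\int_0^Tx^2\le g_+^2T/K^2$.

Because $C$ annihilates $|+\rangle$, it does not enter $dx^2/dt$. Thus $x$ is Lipschitz with constant at most $g_++2\gamma$. It follows that $\sup x\to0$ as $K\to\infty$, and Eq. (14) gives $\|u_+(t)\|\to1$. Both limits are uniform over these protocols.

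Define the ancilla vectors $p=\langle+|u_+\rangle$ and $q=\langle f|u_+\rangle$, where $f=W|+\rangle/g_+$. The conditions on $C$ give

$$\dot p=-i\lambda_+p-ig_+q,\qquad\|\dot q+ig_+p\|\le(K+\|H\|+\gamma)\,x .$$

Hence $Y=\operatorname{Re}\langle p,iq\rangle$ obeys $|Y|\le x$ and $\dot Y\ge g_+\|p\|^2-(K+O(1))x$. Integrating gives $(K+O(1))\int_0^Tx\ge g_+T-o(1)$, and Cauchy–Schwarz proves the claim.

The same argument applies to $u_-$. Equation (10) therefore holds with $\Phi=(1-o(1))\gamma\bar g^2T/K^2$, and Eq. (11) completes the proof of Eq. (9). Inserting the $H$ of Eq. (13) into the family (8), with $a=h$, gives the continuous lower bound in Eq. (1).

**Effective dynamics of the optimal protocols.** In the interaction picture of the control, both of our protocols take the form

$$i\dot p=Ap+W^\dagger(v\cdot q),\qquad i\dot q=v\,[Wp+B(v\cdot q)],$$

with $p(0)=\psi$ and $q(0)=0$. Now $p$ is the protected component, $q$ is the rest, and $v(t)$ is a real unit vector. For kicks, $v=\pm1$ changes sign at each reflection. For continuous coupling, $q$ has two components, associated with the levels of $Q$ and their partners, and $v$ rotates in the plane at rate $k(t)$. Define

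$$y=\int_0^tv,\qquad z_1=\int_0^ty,\qquad z_2=\int_0^t(v\cdot y)\,v .$$

For a small parameter $\eta$, we will arrange that

$$y=O(\eta),\qquad z_{1,2}=O(\eta^2),\qquad y(T)=0.\tag{15}$$

All estimates below are uniform in $t$ and over $\mathcal H$.

Let $G(t,s)$ be the unitary propagator of $vv^{\mathsf T}\otimes B$. Integrating $q=-i\int_0^tG\,vWp\,ds$ by parts gives

$$q=-iyWp+\int_0^tG\,\big[\,yWAp-(v\cdot y)vBWp+yWW^\dagger(v\cdot q)\big]ds .\tag{16}$$

Thus $q=O(\eta)$. Since $G$ and $p$ have bounded derivatives, integrating the first two terms by parts again gives $q=-iyWp+O(\eta^2)$.

The vector $b=y\cdot q+\tfrac i2|y|^2Wp$ vanishes at $t=0$ and $t=T$. Substitution gives

$$b=-\tfrac i2|y|^2Wp+O(\eta^3),\qquad \dot b=v\cdot q-(v\cdot y)^2BWp+\tfrac12|y|^2WAp+O(\eta^3).$$

Hence $\tilde p=p+iW^\dagger b$ agrees with $p$ at both endpoints and satisfies

$$i\dot{\tilde p}=\Big[A+(v\cdot y)^2W^\dagger BW-\tfrac12|y|^2\{A,W^\dagger W\}\Big]\tilde p+O(\eta^3).\tag{17}$$

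The infidelity is at most $\|q(T)\|^2+\|p(T)-\psi_T\|^2$. Duhamel's formula therefore gives

$$\varepsilon\le\max_\psi\|q(T)\|+hg^2\int_0^T\big[\,|y|^2+(v\cdot y)^2\big]dt+O(\eta^3).\tag{18}$$

**Analysis of the kick sequence.** Change variables to $t(s)=\frac T2[1-S_m(\cos s)/S_m(1)]$, with $s\in[0,\pi]$. Then $v=\operatorname{sgn}\sin ns$, and $w=dt/ds$ is a sine polynomial of degree $\mu=2m+1$. The Taylor coefficients of $\arcsin$ are nonnegative, so $0\le S_m'(x)\le(1-x^2)^{-1/2}$. Hence $0\le w\le T/(2S_m(1))$.

For the leakage we adapt the Fourier argument of Yang and Liu [9] (see also Ref. [20]). Expand the propagator in a Dyson series in $w\,[A+B+v(W+W^\dagger)]$. A term of order $k$ carries a $k$-fold iterated integral of factors $w$ and $wv$. It connects $P$ to $Q$ only if the number of factors $v$ is odd.

Suppose $k\mu<n$. Replace $v$ by a Fourier partial sum, which contains only $\sin rns$ with odd $r$. We claim that after $j\le k$ integrations all frequencies have the form $rn+l$ with $|l|\le j\mu$. We also claim that the result is a cosine polynomial with even $r$ if the number of factors $v$ is even, and a sine polynomial with odd $r$ otherwise.

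Both claims follow by induction. In the even case the new integrand is a sine polynomial, which integrates to a cosine polynomial. In the odd case it is a cosine polynomial with no constant term, because $|l|<n$, and it integrates to a sine polynomial.

Every odd term thus vanishes at $s=\pi$. This remains true for the full $v$, by $L^1$ convergence of its Fourier series. The total contribution of each remaining order $k$ is bounded by $[(g+h)T]^k/k!$, which proves Eq. (6). The case $k=1$ gives $y(T)=0$ for $n>\mu$.

Let $v_1(s)$ be the zero-mean primitive of $v$. It is a triangular wave with mean square $\pi^2/12n^2$, and its own primitive is $O(n^{-2})$. Since $w(0)=0$, integration by parts gives $y=wv_1+O(n^{-2})$ and $z_1=z_2=O(n^{-2})$. Thus Eq. (15) holds with $\eta=1/n$, and

$$\int_0^Ty^2dt=\frac{\kappa_mT^3}{12n^2}+O(n^{-3}),\qquad\kappa_m=\frac{\pi^2}{T^3}\int_0^\pi w^3ds .$$

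Since $\int_0^\pi w=T$, Jensen's inequality and the bound on $w$ give the stated range of $\kappa_m$. For $m=0$, $w=\frac T2\sin s$ and $\kappa_0=\pi^2/6$.

Equation (18) now gives the upper bound in Eq. (5). It is attained by Eq. (13) with $\theta=h$ and the input $(|+\rangle+|-\rangle)/\sqrt2$, because the generator in Eq. (17) is then $(1-2g^2y^2)A$.

**Construction of the continuous pulse.** The function $y(t)$ is a unit-speed plane curve with curvature $k(t)$, as in the geometric approach to pulse design [21]. We identify the plane with $\mathbb C$ and measure length and time in units of $1/K$. The constraint becomes $|k|\le1$.

On the anticlockwise unit circle about the origin, $v=iy$ and $v\cdot y=0$. The quantity

$$\Delta=(z_1+iy,\ z_2)\in\mathbb C^2$$

is therefore constant along this circle. We construct an opening path that reaches the circle with $\Delta=0$.

Start at the origin, go straight for a length $\sqrt3$, and then turn clockwise at unit radius through $5\pi/3$. The path ends at $y=e^{-i\pi/6}$ with $v=iy$, so it joins the circle tangentially.

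Next consider two closed detours from the point $y=1$ of the circle. The first is the clockwise loop $y=2-e^{-it}$. The second goes straight to $1+i$, turns anticlockwise about $i$ to $-1+i$, goes straight to $-1$, and returns along the unit circle. Integrating $y$ and $(v\cdot y)v$ shows that they change $\Delta$ by

$$\delta_1=(4\pi,\ 2\pi),\qquad\delta_2=i\,(\pi+1,\ \pi/2+1).$$

Their determinant is $2\pi i$, so they span $\mathbb C^2$. Starting a detour at $e^{i\varphi}$ multiplies its contribution by $e^{i\varphi}$, and any $\varphi$ can be reached by moving along the circle. Every complex number is a finite sum of numbers of modulus one. Finitely many detours therefore set $\Delta=0$. This defines an opening path $y_{\rm in}$ of fixed length $\ell$.

For $KT\ge2\ell$, we follow the circle for a time $KT-2\ell$. We then close with $y_{\rm out}(t)=\omega\,\overline{y_{\rm in}(\ell-t)}$, where the phase factor $\omega$ matches the starting point. The tangent then matches as well. This last stage adds $iy_{\rm out}(0)$ to $z_1$ and zero to $z_2$. Hence $y$, $z_1$ and $z_2$ all vanish at $T$, and in physical units Eq. (15) holds with $\eta=1/K$.

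It remains to estimate $q(T)$. In Eq. (16), integrate the first two terms of the integral by parts. The boundary terms vanish. Then insert $\dot p=-iAp+O(\eta)$ and $q=-iyWp+O(\eta^2)$. Up to $O(\eta^3)$, the result is a sum of terms $\int_0^TG\,\zeta Xp\,ds$, where $X$ is a constant operator and

$$\zeta\in\{z_1,\ z_2,\ (v\cdot z_1)v,\ (v\cdot z_2)v,\ (v\cdot y)y\}.$$

Between the opening and closing stages, each $\zeta$ equals $0$ or $-v/K^2$. During those stages each is $O(K^{-2})$ for a time $O(K^{-1})$. Each $\zeta$ therefore has a primitive of size $O(K^{-3})$, and one more integration by parts gives $q(T)=O(K^{-3})$.

The integral in Eq. (18) equals $T/K^2+O(K^{-3})$. This proves Eq. (7) and completes the proof of Eq. (1).
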